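\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{parrafo}[theorem]{{\!}}
\numberwithin{equation}{theorem}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\ia}{\mathfrak{a}}

\title[Finite morphisms, arcs and traces]{Finite morphisms, arcs and traces: a short proof of the characterization of strong transversality}
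\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a singular variety over a perfect field $k$, with maximum multiplicity $s$, and let $\beta:X'\to X$ be a finite dominant morphism of generic rank $r$ such that $X'$ has points of multiplicity $rs$. The morphism is called strongly transversal if it identifies the loci of maximum multiplicity of $X'$ and $X$, and continues to do so after permissible transformations. Abad, Bravo and Villamayor proved that the Rees algebras attached to these loci then form a finite extension, and that in characteristic zero this property characterizes strong transversality.

We give a short proof of their theorem which uses neither elimination algebras nor the classification of Rees algebras up to weak equivalence. One implication comes from Taylor's formula along an arc. The other comes from choosing generators of trace zero, and only requires $rs$ to be invertible in $k$. The method also shows that every finite extension of the function field of $X$ is realized by a strongly transversal morphism defined over the whole of $X$.
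\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $X$ be a singular variety over a perfect field $k$. Write $s\geq 2$ for its maximum multiplicity and $F_s(X)$ for the closed set where this value is reached. Blowing up a regular center inside $F_s(X)$ never raises the maximum multiplicity, so one may try to improve $X$ by repeating such blow ups until no point of multiplicity $s$ is left. Villamayor showed in \cite{V} that this can be done in characteristic zero. In \cite{ABV}, Abad, Bravo and Villamayor studied when the process runs in parallel on $X$ and on a finite cover of $X$. Our aim is to give a simpler proof of their main theorem.

\medskip
\paragraph*{\bf Transversal morphisms}
If $\beta:X'\to X$ is finite and dominant of generic rank $r$, the multiplicity on $X'$ is at most $rs$. The morphism is \emph{transversal} when this bound is reached. It is \emph{strongly transversal} when, moreover, it induces a homeomorphism $F_{rs}(X')\to F_s(X)$ that survives permissible blow ups, open restrictions and products with a line. Lowering the multiplicity of $X'$ is then the same problem as lowering that of $X$.

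\medskip
\paragraph*{\bf The characterization and its earlier proofs}
The sets $F_s(X)$ and $F_{rs}(X')$ carry intrinsic Rees algebras $\G_X$ and $\G_{X'}$. By \cite[Theorem 7.2]{ABV}, if $\beta$ is strongly transversal then $\G_X\subset\G_{X'}$ is finite, and the converse is true in characteristic zero. The proof given there rests on the theory of elimination algebras: their construction, their finiteness properties and their behavior under blow ups. It also uses the classification of Rees algebras up to weak equivalence \cite{Hir,BGV}, and theorems of B\"oger and of Hironaka--Schickhoff.

Later, Bravo and Encinas \cite{BE} showed that, when $F_{rs}(X')$ and $F_s(X)$ are homeomorphic, the extension is finite exactly when corresponding arcs on $X'$ and $X$ have the same \emph{persistence}. This opens a second route to the direct implication. Their work builds on that of Bravo, Encinas and Pascual-Escudero \cite{BEP1,BEP2}, where persistence is studied together with elimination algebras.

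\medskip
\paragraph*{\bf A proof without elimination}
Our proof of the theorem (Theorem \ref{main}) has three steps.
\begin{enumerate}
\item The persistence of an arc is the integer part of the order of $\G_X$ along it. We read this off a single Taylor expansion (Proposition \ref{taylor}). Strongly transversal morphisms preserve persistence, and this gives the direct implication.
\item If $\OO_{X'}$ is generated over $\OO_X$ by functions $\theta$ with $\theta W$ integral over $\G_X$, then $\beta$ is strongly transversal (Proposition \ref{criterion}). The reason is that the equation of integral dependence of $\theta$ can be divided by the exceptional divisor after each blow up.
\item If $rs$ is invertible in $k$, then $\OO_{X'}$ has generators $\theta$ of trace zero over a smooth base. Differentiating the characteristic polynomial of such a $\theta$ shows that $\theta W\in\G_{X'}$. With (2), this gives the converse.
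\end{enumerate}

The formula in (1) is due to \cite{BEP1,BEP2}, and its use for finite morphisms to \cite{BE}. The statement in (2) is that of \cite[Propositions 8.8 and 8.9]{ABV}, where it is proved by elimination and serves only to construct morphisms. Step (3) is the classical Tschirnhaus transformation. Our contribution lies in the direct proofs of (1) and (2), and in the observation that (2) and (3) yield the converse. As a result, the converse holds whenever the characteristic does not divide $rs$.

No result of \cite{ABV,BE,BEP1,BEP2} is assumed. We also prove the two results on which the definition of $\G_X$ depends: the existence of local presentations \cite{V} and the independence of the presentation \cite{Abad}. Only classical facts are quoted, chiefly Zariski's multiplicity formula and Rees's theorem.

\medskip
\paragraph*{\bf Existence of strongly transversal morphisms}
For $X$ normal, \cite[Theorem 8.2]{ABV} realizes any finite extension of the function field by a strongly transversal morphism, locally in the \'etale topology. The existence of a global one is left open there. Step (2) provides a global one in a few lines, with no normality assumption (Theorem \ref{existence}).

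\medskip
\paragraph*{\bf How the paper is organized}
Part \ref{part1} fixes the terminology and proves two lemmas on finite extensions. In Part \ref{part2}, Section \ref{sec:rees} contains the known material that is needed to define $\G_X$, and Section \ref{sec:arcs} carries out step (1). Part \ref{part3} contains steps (2) and (3), and the proofs of Theorems \ref{main} and \ref{existence}.

\part{Transversality}\label{part1}

\section{Multiplicity, finite morphisms and blow ups}

\begin{parrafo}\label{conventions}{\bf Conventions.}
The field $k$ is perfect. A \emph{scheme} is reduced, equidimensional, separated and of finite type over $k$, and a \emph{variety} is an irreducible scheme. If the multiplicity on $X$ is at most $s$, where $s\geq2$, then $F_s(X)$ is the set of points of multiplicity $s$. It is closed and nowhere dense, and it may be empty. \'Etale morphisms preserve multiplicities. A \emph{chart} of $X$ is an \'etale morphism $\Spec B\to X$.

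A finite morphism $\beta:X'\to X$ between schemes of the same dimension has \emph{rank} $r\geq1$ if $\beta_*\OO_{X'}$ has rank $r$ at every generic point of $X$. Over a chart it is given by an extension $B\subset B'$, again of rank $r$. For a prime $P\subset B$ we put $B'_P=B'\otimes_BB_P$. We write $e$ for multiplicity and $\kappa$ for residue fields. We use two classical theorems.

\emph{Zariski's formula.} For $B\subset B'$ of rank $r$ and a prime $P\subset B$,
\begin{equation}\label{zariski}
r\cdot e(B_P)=\sum_{P'\cap B=P}[\kappa(P'):\kappa(P)]\cdot e(PB'_{P'}).
\end{equation}
This is \cite[Ch.~VIII, Theorem 24]{ZS} when $B$ is a domain. In general one adds over the irreducible components.

\emph{Rees's theorem} \cite{Rees}. Let $I\subset J$ be ideals primary to the maximal ideal in a local ring of a scheme. Then $e(J)\leq e(I)$, with equality if and only if $J$ is integral over $I$.
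\end{parrafo}

The next two lemmas are well known (compare \cite[2.3 and Lemma 4.2]{ABV}).

\begin{lemma}\label{points}
Let $B\subset B'$ have rank $r$, and let $P'\subset B'$ be a prime over $P\subset B$. Then $e(B'_{P'})\leq r\cdot e(B_P)$, and the following are equivalent:
\begin{enumerate}
\item[(i)] $e(B'_{P'})=r\cdot e(B_P)$;
\item[(ii)] $P'$ is the only prime over $P$, $\kappa(P')=\kappa(P)$, and $P'B'_P$ is integral over $PB'_P$;
\item[(iii)] the $B_P$-algebra $B'_P$ is generated by elements integral over the ideal $PB'_P$.
\end{enumerate}
\end{lemma}

\begin{proof}
The inequality and the equivalence of (i) and (ii) follow from \eqref{zariski} and Rees's theorem. If (ii) holds, then $B'_P=B_P+P'B'_P$, which gives (iii). Assume (iii), and let $J\subset B'_P$ be the ideal generated by $P$ and the given elements. It is integral over $PB'_P$, so it lies in every maximal ideal. Also $B'_P/J$ is a quotient of $\kappa(P)$. Hence $J$ is the only maximal ideal, and (ii) holds.
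\end{proof}

\begin{lemma}\label{blowup}
Let $B\subset B'=B[\theta_1,\dots,\theta_m]$ be finite, and let $I\subset B$ be an ideal such that each $\theta_j$ is integral over $IB'$. Put $I'=IB'+\langle\theta_1,\dots,\theta_m\rangle$. Then $B'[I'W]$ is finite over $B[IW]$. Thus there is a finite morphism from the blow up of $I'$ to the blow up of $I$. Over the affine open set defined by $x\in I$ it is given by
\[
B[I/x]\subset B[I/x][\theta_1/x,\dots,\theta_m/x].
\]
\end{lemma}

\begin{proof}
The algebra $B'[I'W]$ is generated over $B[IW]$ by the elements $\theta_j$ and $\theta_jW$, all of which are integral. Now take $\Proj$.
\end{proof}

If $I$ defines a nowhere dense subset, both blow ups are birational, so the rank does not change.

\begin{definition}
An \emph{$F_s$-local transformation} of $X$ is the blow up of a regular closed center $Y\subset F_s(X)$, the restriction to an open subset, or the product with $\A^1_k$. An \emph{$F_s$-local sequence} is a sequence $X=X_0\leftarrow\dots\leftarrow X_N$ of such transformations. The multiplicity stays at most $s$ along it, by Dade's theorem \cite{Orbanz}.
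\end{definition}

\begin{definition}[{\cite[Definitions 2.5 and 4.8]{ABV}}]\label{def:strong}
Let $X$ have maximum multiplicity $s\geq2$, and let $\beta:X'\to X$ be finite of rank $r$. Then $\beta$ is \emph{transversal} if $F_{rs}(X')\neq\emptyset$. It is \emph{strongly transversal} if every $F_{rs}$-local sequence on $X'$, of any length $N\geq0$, induces an $F_s$-local sequence on $X$ and a commutative diagram
\[
\xymatrix@R=15pt{
X'\ar[d]^{\beta_0=\beta}&X'_1\ar[l]\ar[d]^{\beta_1}&\cdots\ar[l]&X'_N\ar[l]\ar[d]^{\beta_N}\\
X&X_1\ar[l]&\cdots\ar[l]&X_N\ar[l]}
\]
in which each $\beta_i$ is finite of rank $r$ and maps $F_{rs}(X'_i)$ homeomorphically onto $F_s(X_i)$. Here the blow up of $Y'\subset X'_i$ induces the blow up of $\beta_i(Y')$, and a product with the line induces a product with the line. Open restrictions of $X'_i$ are taken to preimages of open subsets of $X_i$.
\end{definition}

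\part{Rees algebras and arcs}\label{part2}

\section{Local presentations and the algebra $\G_X$}\label{sec:rees}

\begin{parrafo}\label{rees}{\bf Rees algebras.}
A \emph{Rees algebra} over a ring $A$ is a graded subalgebra
\[
\G=A[f_1W^{n_1},\dots,f_qW^{n_q}]\subset A[W],\qquad n_i\geq1.
\]
On a scheme one takes sheaves which are locally of this form. If $V=\Spec A$ is smooth, $\Sing\G$ is the set of points at which each $f_i$ has order at least $n_i$.

Let $Y\subset\Sing\G$ be a regular center with ideal $I$. Then $f\in I^n$ for all $fW^n\in\G$. The \emph{transform} $\G_1$ of $\G$ by the blow up of $Y$ is generated over $A[I/x]$, for $x\in I$, by the elements $(f_i/x^{n_i})W^{n_i}$. For open restrictions and products with the line, the transform is the pull-back.

The algebra $\Diff(\G)$ is generated by the elements $D(f)W^l$, where $fW^n\in\G$, $1\leq l\leq n$, and $D$ is a differential operator of order at most $n-l$. Given \'etale coordinates on $V$, let $\Delta^\alpha$ be the Hasse derivatives, so that $f\mapsto\sum_\alpha\Delta^\alpha(f)z^\alpha$ is the Taylor homomorphism. By Leibniz's rule, $\Diff(\G)$ is generated by the elements
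\begin{equation}\label{diffgen}
\Delta^\alpha(f_i)W^l,\qquad 1\leq l\leq n_i-|\alpha|.
\end{equation}
An operator of order $a$ lowers the order of a function by at most $a$, so $\Sing\Diff(\G)=\Sing\G$.
\end{parrafo}

\begin{definition}
A \emph{presentation} $(V,\G)$ of $F_s(X)$ consists of a closed embedding of $X$ in a smooth scheme $V$ and a Rees algebra $\G$ on $V$, subject to two conditions. First, $\Sing\G=F_s(X)$. Second, for every $F_s$-local sequence on $X$, applying the same transformations to $V$ gives embeddings $X_i\subset V_i$ and transforms $\G_i$ with $\Sing\G_i=F_s(X_i)$.
\end{definition}

Note that each $(V_i,\G_i)$ is then a presentation of $F_s(X_i)$.

\begin{lemma}[Giraud \cite{Giraud}]\label{giraud}
If $(V,\G)$ is a presentation of $F_s(X)$, then so is $(V,\Diff(\G))$.
\end{lemma}

\begin{proof}
It is enough to show that $\Diff(\G)_1\subset\Diff(\G_1)$ for a single transformation. Indeed, induction then gives $\G_i\subset\Diff(\G)_i\subset\Diff(\G_i)$, and the outer algebras have the same singular locus.

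Only blow ups need an argument. In the notation of \ref{rees}, put $A_1=A[I/x]$ and consider the ring homomorphism
\[
\tau:A_x\to A_x[[z]],\qquad \tau(g)=\sum_\alpha x^{|\alpha|}\Delta^\alpha(g)z^\alpha .
\]
The series $u=\tau(x)/x$ is a unit of $A[[z]]$. For $h\in I$ we have $\tau(h/x)=u^{-1}\tau(h)/x\in A_1[[z]]$. Hence $\tau(A_1)\subset A_1[[z]]$, so $x^{|\gamma|}\Delta^\gamma$ is a differential operator on $A_1$ of order at most $|\gamma|$.

For $fW^n\in\G$, compare the coefficients of $z^\alpha$ in $\tau(f)/x^n=u^n\tau(f/x^n)$. We find that $\Delta^\alpha(f)/x^{n-|\alpha|}$ is an $A$-linear combination of the elements $x^{|\gamma|}\Delta^\gamma(f/x^n)$ with $|\gamma|\leq|\alpha|$. So the transforms of the generators \eqref{diffgen} lie in $\Diff(\G_1)$.
\end{proof}

The next theorem and the plan of its proof are due to Villamayor \cite[\S\S5--7]{V}. We use characteristic polynomials in place of his minimal polynomials.

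\begin{theorem}\label{presentation}
\leavevmode
\begin{enumerate}
\item[(i)] Every closed point $\xi\in X$ of multiplicity $s$ lies in the image of a chart $\Spec B$ such that $B$ is finite of rank $s$ over a smooth domain $S$.
\item[(ii)] Let $X=\Spec B$, where $B=S[\theta_1,\dots,\theta_m]$ is finite of rank $n\geq2$ over a smooth domain $S$ with fraction field $K$. Let
\[
\chi_j=T_j^n+c_{j1}T_j^{n-1}+\dots+c_{jn}
\]
be the characteristic polynomial of $\theta_j$ acting on $B\otimes_SK$. Embed $X$ in $V=\Spec S[T_1,\dots,T_m]$ by $T_j\mapsto\theta_j$. Then $\G=\OO_V[\chi_1W^n,\dots,\chi_mW^n]$ is a presentation of $F_n(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) After a finite extension of $k$, the point $\xi$ is rational and its maximal ideal is integral over an ideal generated by $d=\dim X$ elements. These define, near $\xi$, a morphism to $\A^d$ for which $\xi$ is isolated in its fiber. By \'etale localization \cite[Tag 02LK]{Stacks}, there are a connected \'etale neighborhood $(\Spec S,z)$ of the origin and an open subset $\Spec B$ of the base change of $X$ such that $B$ is finite over $S$ and has a single point over $z$. This point is rational and lies over $\xi$. Formula \eqref{zariski} at $z$ shows that the rank is $s$.

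(ii) Since $S$ is normal, $c_{jl}\in S$. Since $B$ is torsion free over $S$, $\chi_j(\theta_j)=0$. Subtracting an element of $S$ from $\theta_j$ only changes the coordinate $T_j$; we call this a translation.

\emph{The equality $\Sing\G=F_n(X)$.} Let $Q\in V$ lie over $\p\subset S$, and localize $S$ at $\p$. When $Q=\langle\p,T_1,\dots,T_m\rangle$, it belongs to $\Sing\G$ exactly when $c_{jl}\in\p^l$ for all $j,l$.

Suppose that $Q\in F_n(X)$. By Lemma \ref{points}(ii), after a translation $Q$ has the above form and each $\theta_j$ is integral over $\p B$. Extend the $\p$-adic order to a valuation of $\overline K$. The roots of $\chi_j$ are the images of $\theta_j$ under the $S$-homomorphisms $B\to\overline K$, so they have value at least $1$. Hence $c_{jl}\in\p^l$.

Suppose that $Q\in\Sing\G$. Modulo $\p$, the polynomial $\chi_j$ has degree $n$ and order at least $n$ at $Q$, while each of its irreducible factors has order at most $1$. So it is the $n$-th power of a linear polynomial. After a translation $Q$ has the above form, and $c_{jl}\in\p^l$. Then each $\theta_j$ is integral over $\p B$, and Lemma \ref{points} gives $Q\in F_n(X)$.

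\emph{Transformations.} We show that the hypotheses of (ii) are reproduced near each point of $F_n(X_1)\cup\Sing\G_1$. This is clear for the product with a line. A point of $F_n(X)$ is alone in its fiber over $\Spec S$, so a basis of its neighborhoods in $X$ is obtained by localizing $S$. This settles open restrictions and allows us to argue locally on $\Spec S$.

Let $Y\subset F_n(X)$ be a regular center, and let $y\in Y$ be a closed point with image $z\in\Spec S$. By Lemma \ref{points}(ii), $y$ is the only point over $z$, it has the same residue field, and the maximal ideal of $\OO_{Y,y}$ is integral over $\mathfrak m_z\OO_{Y,y}$. As $\OO_{Y,y}$ is regular, these two ideals coincide. By Nakayama's lemma, $Y$ is isomorphic to a closed subscheme $\Spec S/\ia$ of $\Spec S$. After a translation, the ideal of $Y$ in $V$ is $\langle\ia,T_1,\dots,T_m\rangle$. Since $Y\subset\Sing\G$, we get $c_{jl}\in\ia^l$. In particular each $\theta_j$ is integral over $\ia B$.

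For $x\in\ia$ put $S_1=S[\ia/x]$, a smooth domain. By Lemma \ref{blowup}, $X_1$ is covered by the spectra of the rings $S_1[\theta_1/x,\dots,\theta_m/x]$, which are finite of rank $n$ over $S_1$. The corresponding open subset of $V_1$ is $\Spec S_1[T_1/x,\dots,T_m/x]$, and there $\chi_j/x^n$ is the characteristic polynomial of $\theta_j/x$. At any other point of $V_1$, some $T_j$ generates the exceptional ideal and $\ia/T_j$ vanishes. Then $\chi_j/T_j^n$ is a unit, so the point is not in $\Sing\G_1$.
\end{proof}

\begin{definition}[\cite{Abad,ABV}]\label{def:GX}
Let $X$ have maximum multiplicity $s\geq2$, and let $U=\Spec B$ be a chart with a presentation $(V,\G)$ of $F_s(U)$. On this chart, $\G_X$ is the integral closure of $\Diff(\G)|_U$ in $B[W]$.
\end{definition}

By the finiteness of integral closure for reduced algebras of finite type over a field, $\G_X$ is a Rees algebra. Away from $F_s(X)$ we may take $\G=\OO_V[W]$, so that $\G_X=B[W]$. With Theorem \ref{presentation}, this shows that charts with a presentation cover $X$. The choice of the presentation is immaterial by Corollary \ref{intrinsic} below.

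\section{The order of $\G_X$ along an arc}\label{sec:arcs}

An \emph{arc} on $X$ is a $k$-morphism $\varphi:\Spec\bar k[[t]]\to X$. Its center is a closed point, and it lifts to any chart whose image contains that point. For a function $g$ put $\ord_\varphi(g)=\ord_t\varphi^*(g)$. For a Rees algebra $\HH$ with generators $f_iW^{n_i}$ put
\[
\ord_\varphi(\HH)=\min_i\ \ord_\varphi(f_i)/n_i .
\]
This does not depend on the generators. The following is the usual curve criterion for integral dependence (see \cite{LT}).

\begin{lemma}\label{curves}
Let $\HH$ be a Rees algebra on a scheme $\Spec B$. An element $gW^l\in B[W]$, with $l\geq1$, is integral over $\HH$ if and only if $\ord_\varphi(g)\geq l\cdot\ord_\varphi(\HH)$ for every arc $\varphi$. Hence two Rees algebras have the same integral closure in $B[W]$ if and only if they have the same order along every arc.
\end{lemma}

\begin{proof}
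An equation of integral dependence gives the inequality. Suppose that $gW^l$ is not integral over $\HH$. Let $N$ be a common multiple of $l$ and the $n_i$, put $h=g^{N/l}$, and let $I$ be the ideal generated by the $f_i^{N/n_i}$. Then $h$ is not integral over $I$, so $I/h$ generates a proper ideal of $C=B[I/h]\subset B_h$. Take a closed point of $\Spec C$ where this ideal vanishes. Since $h$ is not a zero divisor in $C$, there is an arc $\varphi$ centered at this point with $\varphi^*(h)\neq0$. Then $\ord_\varphi(f)>\ord_\varphi(h)$ for all $f\in I$, that is, $l\cdot\ord_\varphi(\HH)>\ord_\varphi(g)$.
\end{proof}

\begin{parrafo}\label{persistence}{\bf The persistence of an arc.}
Let $\varphi$ be an arc on $X$, and let $\Gamma_0=(\varphi,t)$ be its graph, an arc on $X_0=X\times\A^1_k$. Inductively, let $\xi_i$ be the center of $\Gamma_i$, let $X_{i+1}\to X_i$ be the blow up of $\xi_i$, and let $\Gamma_{i+1}$ be the lifting of $\Gamma_i$. The lifting exists and is unique, because $t$ vanishes at $\xi_i$ but not along the arc. The multiplicities of the points $\xi_i$ form the Nash multiplicity sequence of Lejeune-Jalabert and Hickel \cite{LJ,Hickel}; the construction is a form of Hironaka's trick.

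Let $s\geq2$ be the maximum multiplicity of $X$. Following \cite{BEP1}, the \emph{persistence} $\rho_X(\varphi)$ is the least $i$ with $\xi_i\notin F_s(X_i)$, or $\infty$ if there is none. Blow ups commute with \'etale base change, so the persistence can be computed on any chart to which $\varphi$ lifts.
\end{parrafo}

\begin{proposition}\label{taylor}
Let $(V,\G)$ be a presentation on a chart of $X$, and let $\varphi$ be an arc on this chart. Then $\rho_X(\varphi)=\lfloor\ord_\varphi(\Diff(\G))\rfloor$.
\end{proposition}

\begin{proof}
Let $m\geq0$, and suppose that $\xi_0,\dots,\xi_{m-1}$ have multiplicity $s$. Then the product with the line and the first $m$ blow ups form an $F_s$-local sequence. So $\xi_m$ has multiplicity $s$ if and only if it lies in the singular locus of the transform of $\G$. We show that this happens if and only if $\ord_\varphi(\Diff(\G))\geq m+1$. The formula then follows by induction on $m$.

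Extending scalars to $\bar k$ changes neither the orders of functions nor, near the points we follow, the blow ups. So assume $k=\bar k$. Let $x=(x_1,\dots,x_e)$ be local coordinates on $V$ at the center of $\varphi$, and write $\varphi(t)=\varphi^*(x)$. In the formal coordinates $(t,x-\varphi(t))$ at $\xi_0$, the graph is the $t$-axis. Hence $t$ is an equation of each exceptional divisor at the center of the lifted arc, and $t$ and $w=(x-\varphi(t))/t^m$ are formal coordinates at $\xi_m$. By Taylor's formula, the transform of a generator $fW^n$ of $\G$ is given by
\[
t^{-mn}f\bigl(\varphi(t)+t^mw\bigr)=\sum_\alpha\varphi^*(\Delta^\alpha f)\;t^{-m(n-|\alpha|)}\,w^\alpha .
\]
This series has order at least $n$ if and only if
\[
\ord_\varphi(\Delta^\alpha f)\geq(m+1)(n-|\alpha|)\qquad\text{whenever }|\alpha|<n .
\]
By \eqref{diffgen}, these inequalities hold for all the generators exactly when $\ord_\varphi(\Diff(\G))\geq m+1$.
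\end{proof}

\begin{corollary}\label{intrinsic}
Put $\varphi_N(t)=\varphi(t^N)$. Then
\[
\ord_\varphi(\G_X)=\lim_{N\to\infty}\rho_X(\varphi_N)/N .
\]
Thus this number depends only on $X$ and on the arc $\varphi$ in $X$, and $\G_X$ does not depend on the presentation.
\end{corollary}

\begin{proof}
By Proposition \ref{taylor} and Lemma \ref{curves}, $\rho_X(\varphi_N)=\lfloor N\ord_\varphi(\G_X)\rfloor$. The last assertion, which is \cite[Theorem 5.3]{Abad}, follows from Lemma \ref{curves}.
\end{proof}

\part{Strong transversality}\label{part3}

\section{The characterization by Rees algebras}

\begin{theorem}\label{main}
Let $\beta:X'\to X$ be a transversal morphism of generic rank $r$ between singular varieties over a perfect field $k$, and let $s$ be the maximum multiplicity of $X$.
\begin{enumerate}
\item If $\beta$ is strongly transversal, then $\G_{X'}$ is a finite extension of $\G_X$.
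\item Assume that $rs$ is invertible in $k$, as is the case in characteristic zero. If $\G_{X'}$ is a finite extension of $\G_X$, then $\beta$ is strongly transversal.
\end{enumerate}
\end{theorem}

The proof is given in \ref{proof}.

\begin{remark}\label{meaning}
The two algebras are compared on charts $\Spec B$ covering $X$, such that both $\Spec B$ and its preimage $\Spec B'$ have presentations. Theorem \ref{presentation} provides such charts: if $B$ has rank $s$ over $S$, then $B'$ has rank $rs$ over $S$. The algebra $\G_{X'}$ is finitely generated and integrally closed in $B'[W]$. So it is a finite extension of $\G_X$ if and only if it is the integral closure of $\G_X$ in $B'[W]$. By Lemma \ref{curves}, this means that
\begin{equation}\label{orders}
\ord_{\varphi'}(\G_{X'})=\ord_{\beta\varphi'}(\G_X)\qquad\text{for every arc $\varphi'$ on $X'$.}
\end{equation}
By Corollary \ref{intrinsic}, this condition does not depend on the charts.
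\end{remark}

\begin{example}
The assumption in (2) cannot be dropped (compare \cite[Example 7.5]{ABV}). In characteristic $2$, take the curves defined by
\[
B=k[x,y]\subset B'=k[x,y,z],\qquad x=u^6,\quad y=u^{20},\quad z=u^{15}.
\]
Here $s=3$, $r=2$, and $X'$ has multiplicity $6$ at the origin. Over $S=k[x]$, the characteristic polynomials of $y$ and $z$ are powers of $T_1^3-x^{10}$ and $T_2^2-x^5$. So these two polynomials, with weights $3$ and $2$, give a presentation for $X'$, and the first gives one for $X$. Differentiating, we see that $\G_X$ and $\G_{X'}$ are the integral closures of $B[yW,x^8W]$ and $B'[yW,x^4W]$. The extension is finite because $(x^4)^3=x^2y^3$. After two blow ups of the singular points the rings are $k[u^6,u^8]\subset k[u^3,u^8]$, and both have multiplicity $3$. So $\beta$ is not strongly transversal.
\end{example}

The next criterion holds in every characteristic.

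\begin{proposition}\label{criterion}
Let $X$ have maximum multiplicity $s\geq2$, and let $\beta:X'\to X$ be finite of rank $r$. Suppose that $X$ is covered by charts $\Spec B$ with presentations, on which $B'=B[\theta_1,\dots,\theta_m]$ and each $\theta_jW$ is integral over $\G_X$. Then $\beta$ is strongly transversal.
\end{proposition}

\begin{proof}
On each chart take a presentation $(V,\G)$; after shrinking, $V$ is affine. By Lemma \ref{giraud} we may replace $\G$ by $\Diff(\G)$. Then $\theta_jW$ is integral over the restriction of $\G$, and there are equations
\begin{equation}\label{star}
\theta_j^N+a_{j1}\theta_j^{N-1}+\dots+a_{jN}=0,\qquad a_{jl}W^l\in\G .\tag{$*$}
\end{equation}
Say that a finite morphism of rank $r$ \emph{has property} \eqref{star} if its target is covered by charts with a presentation $(V,\G)$, generators $\theta_j$ and equations of this form. We do not require $\G$ to be closed under differentiation. It is enough to show that \eqref{star} gives the required homeomorphism and is inherited under transformations.

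\emph{The homeomorphism.} Let $P\in F_s(\Spec B)=\Sing\G$. The image of $a_{jl}$ in $B_P$ lies in $P^lB_P$, so each $\theta_j$ is integral over $PB'_P$. By Lemma \ref{points} there is exactly one point over $P$, and it has multiplicity $rs$. The $\theta_j$ vanish at this point. By the inequality in the same lemma, no other point has multiplicity $rs$. Hence $F_{rs}(X')=\beta^{-1}(F_s(X))$, and this set maps bijectively onto $F_s(X)$. The bijection is a homeomorphism because $\beta$ is closed.

\emph{Transformations.} Open restrictions and products with the line clearly preserve \eqref{star}. Let $Y'\subset F_{rs}(X')$ be a regular center and put $Y=\beta(Y')$. On a chart, let $I'\subset B'$ and $I=I'\cap B$ be their ideals. The $\theta_j$ vanish on $Y'$, so
\[
B/I=B'/I'\qquad\text{and}\qquad I'=IB'+\langle\theta_1,\dots,\theta_m\rangle .
\]
Thus $Y$ is a regular center in $F_s(X)$. It follows that $a_{jl}$ lies in the $l$-th power of the ideal of $Y$ in $V$, and so $\theta_j$ is integral over $IB'$.

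By Lemma \ref{blowup}, $B'[I'W]$ is finite over $B[IW]$. This finiteness descends from the charts to $X$, and gives a finite morphism $\beta_1:X'_1\to X_1$ of rank $r$ between the blow ups. Over $B[I/x]$ it is generated by the elements $\theta_j/x$. Dividing \eqref{star} by $x^N$ we obtain
\[
\Bigl(\frac{\theta_j}{x}\Bigr)^N+\frac{a_{j1}}{x}\Bigl(\frac{\theta_j}{x}\Bigr)^{N-1}+\dots+\frac{a_{jN}}{x^N}=0,\qquad \frac{a_{jl}}{x^l}W^l\in\G_1 .
\]
Since $(V_1,\G_1)$ is a presentation, $\beta_1$ has property \eqref{star}.
\end{proof}

\begin{parrafo}\label{proof}
\begin{proof}[\bf Proof of Theorem \ref{main}]
(1) Let $\varphi'$ be an arc on $X'$ and put $\varphi=\beta\varphi'$. Let $\Gamma'_i,\xi'_i$ and $\Gamma_i,\xi_i$ be the arcs and points which \ref{persistence} attaches to $\varphi'$ and $\varphi$.

Suppose that $\xi'_0,\dots,\xi'_{i-1}$ have multiplicity $rs$. Then $X'\leftarrow X'_0\leftarrow\dots\leftarrow X'_i$ is an $F_{rs}$-local sequence, and we have a diagram as in Definition \ref{def:strong}. Liftings of arcs are unique, so $\beta_j\Gamma'_j=\Gamma_j$ and $\beta_j(\xi'_j)=\xi_j$ at each step, and the lower row is $X\leftarrow X_0\leftarrow\dots\leftarrow X_i$. If $\xi'_i$ has multiplicity $rs$, then $\xi_i$ has multiplicity $s$. If $\xi_i$ has multiplicity $s$, strong transversality gives a point of multiplicity $rs$ over it. By Lemma \ref{points} this is the only point over $\xi_i$, so it is $\xi'_i$.

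Therefore $\rho_{X'}(\varphi')=\rho_X(\varphi)$. Applying this to the arcs $\varphi'_N$ and using Corollary \ref{intrinsic}, we obtain \eqref{orders}.

(2) We check the hypothesis of Proposition \ref{criterion}. Away from $F_s(X)$ we have $\G_X=B[W]$, and any generators will do. At a closed point of $F_s(X)$, take a chart with $S\subset B$ of rank $s$, as in Theorem \ref{presentation}(i). Then $B'$ has rank $n=rs$ over $S$.

Write $B'=S[\theta_1,\dots,\theta_m]$, and replace $\theta_j$ by $\theta_j-\Tr(\theta_j)/n$, where $\Tr:B'\to S$ is the trace. The characteristic polynomials become
\[
\chi_j=T_j^n+c_{j2}T_j^{n-2}+\dots+c_{jn}.
\]
By Theorem \ref{presentation}(ii), the elements $\chi_jW^n$ generate a presentation $\G'$ of $F_n(\Spec B')$. The Hasse derivative of order $n-1$ of $\chi_j$ with respect to $T_j$ is $nT_j$. Hence $T_jW\in\Diff(\G')$, and so $\theta_jW\in\G_{X'}$. By hypothesis, $\theta_jW$ is then integral over $\G_X$, and Proposition \ref{criterion} applies.
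\end{proof}
\end{parrafo}

\section{On the existence of strongly transversal morphisms}

The criterion also gives a global form of \cite[Theorem 8.2]{ABV}.

\begin{theorem}\label{existence}
Let $X$ be a singular variety over a perfect field, and let $L$ be a finite extension of its function field. Then there are a variety $X'$ with function field $L$ and a strongly transversal morphism $X'\to X$.
\end{theorem}

\begin{proof}
Let $s$ be the maximum multiplicity of $X$, and let $\mathcal J\neq0$ be the ideal of $F_s(X)$. Cover $X$ by finitely many charts with presentations. On each chart, the degree one part of $\G_X$ contains the functions $\Delta^\alpha(f_i)$ of \eqref{diffgen}, and their common zeros lie in $F_s$. So there is an $N$ such that $\mathcal J^NW\subset\G_X$ on every chart.

Let $\overline{\OO}$ be the integral closure of $\OO_X$ in $L$, and put
\[
X'=\Spec_X\bigl(\OO_X+\mathcal J^N\overline{\OO}\bigr).
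\]
This is a variety with function field $L$, and it is finite over $X$. On a chart, $B'$ is generated over $B$ by finitely many products $h\lambda$, with $hW\in\G_X$ and $\lambda$ integral over $B$. Each $h\lambda W=\lambda\cdot hW$ is integral over $\G_X$, so Proposition \ref{criterion} applies.
\end{proof}

\end{document}
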